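# Which Anti-de Sitter Black Holes Reach Thermal Equilibrium, and How Long It Takes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole in anti-de Sitter spacetime with a reflective boundary can settle into equilibrium with its own Hawking radiation. Ling, Xu and Ong followed this process numerically for four-dimensional toroidal black holes, using a delay equation. We treat all horizon topologies in all dimensions $d\ge4$ analytically, in a model that contains their fixed-delay equation and gives each mode its own greybody factor and round trip time. We prove that the black hole either disappears in finite time or converges to equilibrium. Toroidal and hyperbolic black holes always equilibrate, while spherical ones have a sharp threshold. Small spherical black holes evolve exponentially slowly. For one free scalar in four dimensions, those with $L^{1/3}\ll M_0\ll L^{3/5}$ evaporate completely, with a lifetime given by $\ln t_{\rm ev}\simeq\frac{32}{3}(M_0^3/L)^{1/2}\ln(M_0^3/L)$.

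## I. Introduction: The Fate of Black Holes in Anti-de Sitter Spacetimes

Anti-de Sitter (AdS) spacetime admits black holes with positively curved, flat and negatively curved horizons, labelled by $k=+1,0,-1$. In $d\ge4$ dimensions and Planck units, their metric and temperature are [1]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_k^2,\qquad f=k+\frac{r^2}{L^2}-\frac{\mu}{r^{d-3}},\tag{1}$$

$$T=\frac{(d-1)r_h^2+k(d-3)L^2}{4\pi L^2r_h}.\tag{2}$$

The mass $M$ is a positive multiple of $\mu$ and increases with the horizon radius $r_h$. Its lower limit $M_{\min}$ is zero for $k=0,+1$ and negative for $k=-1$. At this limit $T$ vanishes if $k\le0$ and diverges if $k=+1$.

A reflective boundary returns the radiation after a round trip time $t^*$. Ling, Xu and Ong [2] described this by the delay differential equation (DDE)

$$\dot M(t)=-P(M(t))+P(M(t-t^*)),\qquad M(0)=M_0,\tag{3}$$

where $P$ is the luminosity and the last term is absent for $t<t^*$. For $d=4$ and $k=0$ they found numerically that $M$ settles down, and that a large black hole can end as a small one. They left open the cases $k=\pm1$, the mismatch between redshift and blueshift when the horizon moves, and the role of backscattering.

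For constant $t^*$, Eq. (3) is the equation of Cooke and Yorke [3], who proved that its solutions tend to a constant or to $\pm\infty$. The limiting constant is studied in [4]. We do not claim that special case as new. The equilibrium states are also known: Hawking and Page [5] found the least total energy at which a spherical black hole can coexist with thermal radiation (see also [6,7]). Dynamical treatments such as [8] describe the surrounding radiation as a thermal bath. In AdS, however, modes of high angular momentum couple to the horizon extremely weakly [9,10], so the radiation can stay far from thermal.

Our aim is to determine the evolution without assuming that the radiation is thermal. Section III proves convergence with arbitrary mass-dependent greybody factors, settles $k=\pm1$, and incorporates a varying round trip time together with its frequency shift. Section IV finds the time scales and mass curves of small spherical black holes. To our knowledge these results are new.

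## II. Emission Under an Absorptive Boundary Condition

We first collect what we need about emission when nothing returns. In geometric optics [11,12],

$$P\propto b_c^{\,d-2}T^d,\qquad b_c^{-2}=\sup_{r>r_h}f/r^2.\tag{4}$$

For $k\le0$ we have $b_c=L$, so $P$ increases with $M$. Near $M_{\min}$ it behaves as $M^{d/(d-1)}$ for $k=0$ and as $(M-M_{\min})^{d/2}$ for $k=-1$. In both cases $\int dM/P$ diverges there. For $k=+1$, $b_c$ increases with $M$, and $P$ diverges like $r_h^{-2}$ as $M\to0$.

For $r_h\ll L$, geometric optics must be replaced by the greybody factors $\Gamma_\ell(x)$ of the asymptotically flat black hole, where $x=\omega r_h$. Set $r_h=1$ and $f_0=1-r^{3-d}$, and let a prime denote $f_0\,d/dr$. A massless scalar obeys $\psi''=(V-x^2)\psi$, with

$$V=\frac{f_0}{r^2}\left[\ell(\ell+d-3)+\frac{(d-2)(d-4)}{4}+\frac{(d-2)^2}{4r^{d-3}}\right]\le\frac{f_0(\ell+d)^2}{r^2}.\tag{5}$$

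Each $\Gamma_\ell$ is positive and continuous for $x>0$. We need the WKB estimate below to hold uniformly, so we prove it, using the transfer matrix method of [13].

**Lemma 1.** *Uniformly as $\ell\to\infty$ and $\ell/x\to\infty$,*

$$\ln\big(1/\Gamma_\ell(x)\big)=(2+o(1))\,\ell\ln(\ell/x).\tag{6}$$

*Proof.* Put $h=\sqrt{x^2+V}$ and $\mathcal N=h|\psi|^2+|\psi'|^2/h$. The wave equation gives

$$|\mathcal N'|\le\left(|h'|/h+2V/h\right)\mathcal N.\tag{7}$$

Integrals below are taken in the tortoise coordinate. The number of extrema of $V$ is bounded in terms of $d$, so $\int|h'|/h=O(\ln(\ell/x))$. Using $V/h\le\sqrt V$ for $r<\ell/x$ and $V/h\le V/x$ beyond, we get

$$\int 2V/h\le2(\ell+d)\ln(\ell/x)+O(\ell).$$

Let $\psi_0$ be the solution that is purely ingoing with unit amplitude at the horizon. Its amplitudes at infinity satisfy $|A|^2=1+|B|^2=1/\Gamma_\ell$. From horizon to infinity its $\mathcal N$ grows by the factor $|A|^2+|B|^2\ge1/\Gamma_\ell$. Integrating Eq. (7) gives the upper bound in Eq. (6).

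Every real solution is $\mathrm{Re}(c\psi_0)$ for some constant $c$, so its $\mathcal N$ grows by at most $(|A|+|B|)^2\le4/\Gamma_\ell$. Fix a small $\epsilon>0$, and put $j=(1-\epsilon)\ell$ and $\varphi_0=(r/2)^j$. Then $\varphi_0''/\varphi_0\le f_0\,j(j+d-3)/r^2$, and hence

$$V-\frac{\varphi_0''}{\varphi_0}\ge\frac{\epsilon\ell^2}{2r^2}\ge x^2\qquad\text{for }2\le r\le r_2:=\sqrt{\epsilon/2}\,\frac{\ell}{x}.$$

Let $\varphi$ be the real solution with the same value and derivative as $\varphi_0$ at $r=2$. Sturm comparison gives $\varphi\ge\varphi_0$ on this interval. Thus $\mathcal N(r_2)\ge x(r_2/2)^{2j}$, while $\mathcal N(2)=O(\ell)$.

On $r<2$ and on $r>r_2$, Eq. (7) changes $\ln\mathcal N$ by only $O_\epsilon(\ell)+O(\ln(\ell/x))$. Therefore $\ln(4/\Gamma_\ell)\ge(2-2\epsilon-o(1))\,\ell\ln(\ell/x)$, and $\epsilon$ is arbitrary. ∎

## III. Evolution Under a Reflective Boundary Condition

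We divide the radiation into bosonic channels, labelled by species, angular harmonic and frequency $\omega$. The measure $d\nu$ is $d\omega/2\pi$ summed over the discrete labels. Each channel has its own round trip time $\tau$ and greybody factor $\Gamma(M)$.

Let $n(t)$ be the mean occupation number leaving the black hole, with $n=0$ for $t<0$. The returning occupation number is $n^{\rm in}(t)=n(t-\tau)$. Writing $\bar n_T=(e^{\omega/T}-1)^{-1}$ and using the standard input–output relation [14], we obtain our model:

$$n=\Gamma\bar n_T+(1-\Gamma)\,n^{\rm in},\qquad \dot M=-\int\omega\,\Gamma\,(\bar n_T-n^{\rm in})\,d\nu.\tag{8}$$

Here $\Gamma$ and $T$ are evaluated at $M(t)$, and $M(0)=M_0$. The total energy is conserved:

$$M(t)+R(t)=M_0,\qquad R(t)=\int d\nu\int_{t-\tau}^t\omega\,n(t')\,dt'.\tag{9}$$

The energy of thermal radiation, and the total energy of an equilibrium state, are

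$$U(T)=\int\tau\omega\,\bar n_T\,d\nu,\qquad G(M)=M+U(T(M)).\tag{10}$$

We assume that $\tau\ge\tau_0>0$, that $0<\Gamma\le1$ is continuous in $M$, and that $\int\tau\ln Z_T\,d\nu<\infty$ for all $T$, where $Z_T=(1-e^{-\omega/T})^{-1}$. The function $T(M)$ may be any positive, nonconstant analytic function whose lower end is of one of two types:

- **Cold end.** As $M\to M_{\min}$, $T\to0$ and each $\Gamma$ stays bounded away from zero. The integral $\int dM/P$ diverges there, where $P=\int\omega\Gamma\bar n_T\,d\nu$.
- **Hot end.** $M_{\min}=0$, and both $T$ and $T^{-1}\int\omega\Gamma\bar n_{T/2}\,d\nu$ diverge as $M\to0$.

On each time interval of length $\tau_0$, $n^{\rm in}$ is already known and Eq. (8) is an ordinary differential equation. Solutions therefore exist, and our statements hold for every solution.

The DDE (3) is a special case. Take a single family $0<\omega<\infty$ with $\Gamma=1$ and $\tau=t^*$, and replace $T$ by $(12P/\pi)^{1/2}$. Then $U=t^*P$. By Sec. II, the lower end is cold for $k\le0$ and hot for $k=+1$.

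**Theorem 1.** *Either the end is hot and $M\to0$ at a finite time $t_{\rm ev}$, or $M(t)$ converges to a mass $M_\infty>M_{\min}$ with $G(M_\infty)=M_0$. In the second case the radiation becomes Planckian:*

$$\int d\nu\int_{t-\tau}^t\omega\,|n-\bar n_{T(M_\infty)}|\,dt'\to0.$$

*Proof.* We start from the generalized second law, in the mode-by-mode form familiar from [15]. Let $s(n)=(1+n)\ln(1+n)-n\ln n$ and

$$\mathcal S=\int^M\frac{dM}{T}+\int d\nu\int_{t-\tau}^ts(n)\,dt'.$$

The function $H(n)=s(n)-\omega n/T$ is concave, with maximum $\ln Z_T$ at $n=\bar n_T$. Put $D=\ln Z_T-H(n^{\rm in})\ge0$. Concavity and Eq. (8) give

$$\dot{\mathcal S}=\int\big[H(n)-H(n^{\rm in})\big]\,d\nu\ \ge\ \sigma:=\int\Gamma D\,d\nu.\tag{11}$$

For any $T'>0$ we have $s(n)\le\omega n/T'+\ln Z_{T'}$. Since $M\le M_0$, the total entropy production is finite:

$$\Sigma:=\int\sigma\,dt\le\frac{M_0-M_{\min}}{T'}+\int\tau\ln Z_{T'}\,d\nu.\tag{12}$$

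The same inequality for $s$, together with the convexity of $\ln Z_T$ in $1/T$, gives $D\ge(1/T'-1/T)\,\omega(\bar n_{T'}-n^{\rm in})$. Choosing $T'=T/(1\pm\lambda)$ yields

$$\omega\bar n_{T/(1+\lambda)}-\frac{TD}{\lambda}\ \le\ \omega n^{\rm in}\ \le\ \omega\bar n_{T/(1-\lambda)}+\frac{TD}{\lambda}.\tag{13}$$

The left inequality holds for all $\lambda>0$, and the right one for $0<\lambda<1$. Taking $\lambda$ small, we find that for every $\epsilon$ and $T_1$ there is a constant $C$ such that

$$|\dot M|\le\epsilon+C\sigma\qquad\text{whenever }T\le T_1.\tag{14}$$

At a cold end, $\dot M\ge-P$ prevents $M$ from reaching $M_{\min}$ in finite time. At a hot end, Eq. (13) with $\lambda=1$ gives

$$\sigma+\frac1T\int\omega n^{\rm in}\,d\nu\ \ge\ \frac1T\int\omega\Gamma\bar n_{T/2}\,d\nu.$$

The energy arriving during $[t,t+\tau_0]$ is at most $R(t)\le M_0$. While $T\ge1$, the left side therefore integrates to at most $\Sigma+M_0$ over such an interval. The right side diverges as $M\to0$. So for every sufficiently small $m$, the mass cannot stay at or below $m$ for a time $\tau_0$.

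Each passage from $m$ down to $m/2$ within $[m/2,m]$ thus takes less than $\tau_0$. By Eq. (14) with $\epsilon=m/4\tau_0$, it contributes at least $m/4C$ to $\Sigma$. There are only finitely many such passages, so eventually either $M>m/2$ or $M<m$. If the latter occurs for every small $m$, then $M\to0$ in finite time. Otherwise $M$ stays bounded away from zero.

In all remaining cases the solution exists for all time, $T\le T_1$ for some $T_1$, and each channel has $\inf_t\Gamma>0$. By Eq. (14), the variation of $M$ over any window of fixed length tends to zero. By Eq. (12), almost every channel has $\int D\,dt<\infty$.

Letting first $t\to\infty$ and then $\lambda\to0$ in Eq. (13) gives $\int_{t-\tau}^t\omega|n^{\rm in}-\bar n_T|\,dt'\to0$. Since $|n-\bar n_T|\le|n^{\rm in}-\bar n_T|$, it follows that

$$\int_{t-\tau}^t\omega\,|n(t')-\bar n_{T(M(t))}|\,dt'\to0.$$

This quantity is at most $\tau\omega\bar n_{T_1}$, so we may integrate over channels. Eq. (9) then gives $G(M(t))\to M_0$.

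The function $G$ is analytic and $G(M_0)>M_0$, so the roots of $G=M_0$ are isolated. At a cold end, $G\to M_{\min}<M_0$. The limit set of $M(t)$ is connected, and hence is a single root. ∎

If $M$ is known to stay in a compact range, the proof needs no assumption on the lower end. The next lemma supplies such a range.

**Lemma 2.** *Let $M_{\min}<m<M_0$ and $T_1=\max_{[m,M_0]}T$. If $m+U(T_1)\le M_0$, then $M(t)>m$ for all $t$.*

*Proof.* Suppose $M$ first equals $m$ at time $t_1$. Until then, Eq. (8) gives $n\le\bar n_{T_1}$ by induction over round trips. Just before $t_1$ the mass sweeps through an interval, on which $T$ is not constant. The inequality is therefore strict for a set of times of positive measure. Hence $R(t_1)<U(T_1)$ and $M(t_1)>m$, a contradiction. ∎

### A. Case I: Fixed Round Trip Times

For $k=0$ and $k=-1$, $G$ increases strictly from $M_{\min}$ to infinity. By Theorem 1, *every toroidal or hyperbolic black hole equilibrates at the unique root of $G=M_0$.* In particular, it never approaches zero temperature. For the DDE the root is given by

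$$M_\infty+t^*P(M_\infty)=M_0.\tag{15}$$

With the normalization $P=M^{4/3}L^{-10/3}$ of [2], a black hole with $M_0>L$ ends with $M_\infty<L$ if and only if $M_0<L+t^*/L^2$.

For $k=+1$, the temperature (2) decreases up to a mass $M_c$ and increases afterwards. Below $M_c$, $|dT/dr_h|$ decreases while $dM/dr_h$ increases, so $T(M)$ is strictly convex there. Also $U(T)$ is increasing and convex, because $\omega\bar n_T$ is.

Thus $G$ is strictly convex below $M_c$, increases above $M_c$, and diverges at both ends. It has a single minimum, whose value we call $M_{\rm crit}$. For $M_0\ge M_{\rm crit}$, denote the roots of $G=M_0$ by $M_-\le M_+$.

**Theorem 2.** *A spherical black hole with $M_0<M_{\rm crit}$ evaporates completely in finite time. One with $M_0\ge M_{\rm crit}$ converges to $M_+$, provided that $T(M_0)<T(M_-)$. This proviso holds automatically if $M_0\le M_c$.*

*Proof.* In the first case there is no root, so Theorem 1 applies. In the second, choose $m\in(M_-,M_+]$ with $T(m)>T(M_0)$, or $m=M_+$ if the roots coincide. Then $\max_{[m,M_0]}T=T(m)$ and $G(m)\le M_0$. By Lemma 2 the mass stays above $m$, so $M_+$ is the only possible limit. Finally, if $M_0\le M_c$, then $T$ decreases on $[M_-,M_0]$. ∎

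So a black hole of negative specific heat survives exactly when an equilibrium of its energy exists, whatever its greybody factors. For heavier black holes, the proviso reads $U(T(M_0))<M_0-M_-$. Some such restriction is unavoidable. The decay time without reflection is bounded [11], and if $t^*$ exceeds that bound, every spherical solution of Eq. (3) evaporates.

The same reasoning applies to the $k=+1$ DDE:

- If $P$ decreases on $(0,M_0]$, the black hole survives exactly when Eq. (15) has a root. It then converges to the largest root, as Lemma 2 shows with $m$ equal to that root.
- If $P$ increases on $[m,M_0]$, where $m=M_0-t^*P(M_0)>0$, the black hole stays in this interval and converges to the unique root there.

### B. Case II: Varying Round Trip Time

Following [2], we now take the luminosity (4) and

$$t^*(M)=2\int_{r_h+\delta}^\infty\frac{dr}{f},\qquad\delta>0\text{ fixed}.$$

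Simply inserting $t^*(M(t))$ into Eq. (3) spoils the energy balance, because the emission and arrival intervals then differ in length. Instead, we let a ray complete its round trip at the instantaneous rate $1/t^*$. The emission time $t_e$ of a ray arriving at time $t$ is then defined by

$$\int_{t_e}^t\frac{dt'}{t^*(M(t'))}=1.\tag{16}$$

Counting wave crests shows that its frequency is multiplied by $dt_e/dt=t^*(M(t_e))/t^*(M(t))$. In this model, that factor is the uncancelled part of the redshift. The product $\omega t^*$ is conserved in transit, so energy conservation becomes

$$M(t)+\frac1{t^*(M(t))}\int_{\max(t_e,0)}^tt^*(M(t'))\,P(M(t'))\,dt'=M_0.\tag{17}$$

For constant $t^*$ this is equivalent to Eq. (3).

**Theorem 3.** *For $k=0,-1$, the solution of Eq. (17) converges to the unique root of*

$$M_\infty+t^*(M_\infty)P(M_\infty)=M_0.\tag{18}$$

*For $k=+1$, suppose the mass $m=M_0-t^*(M_0)P(M_0)$ has horizon radius at least $L$. Then $M(t)>m$ for all $t$, and $M(t)$ converges to the unique root of Eq. (18) in $[m,M_0]$.*

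*Proof.* Put $\rho=r_h^2/L^2$, and assume $\rho\ge1$ when $k=+1$. We first show that $t^*$ decreases and $t^*P$ increases with $M$.

At fixed $r-r_h$, we have $\partial f/\partial r_h=r^{3-d}[g(r)-g(r_h)]$, where $g=r^{d-3}\partial_rf$. The expression

$$r^2\,\frac{dg}{dr}=2(d-2)\frac{r^{d-1}}{L^2}-(d-3)\mu$$

increases with $r$. At the horizon it equals $r_h^{d-3}[(d-1)\rho-(d-3)k]>0$. So $\partial f/\partial r_h>0$, and $t^*$ decreases.

With $z=r/r_h$, we also have

$$t^*T=\frac1{2\pi}\int_{1+\delta/r_h}^\infty\frac{(d-1)\rho+(d-3)k}{\rho(z^2-z^{3-d})+k(1-z^{3-d})}\,dz.$$

The $\rho$-derivative of the integrand has the sign of $-k[(d-3)z^2+2z^{3-d}-(d-1)]$. The bracket is nonnegative by the inequality of arithmetic and geometric means. For $k\le0$, therefore, $t^*T$ increases, and so does $t^*P$.

For $k=+1$, the same substitution shows that $r_ht^*$ increases. Moreover $d\ln T/d\ln r_h\ge1/(d-2)$, so $T^d/r_h$ increases. Since $b_c$ also increases, so does $t^*P$.

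We now change the time variable, as is standard for delays of the form (16) [16]. Define

$$\eta=\int_0^t\frac{dt'}{t^*},\qquad X=-t^*(M)(M_0-M),\qquad Q=t^{*2}P.$$

Because $dX/dM\ge t^*(M_0)>0$, $X$ can replace $M$ as the unknown. Eq. (17) becomes

$$\frac{dX}{d\eta}=-Q(\eta)+Q(\eta-1),\qquad X(0)=0,$$

with the last term absent for $\eta<1$. This is Eq. (3) with unit delay. Its equilibrium condition $X+Q=0$ is Eq. (18).

For $k\le0$, $t^*$ is bounded, so the lower end remains cold and Theorem 1 applies. For $k=+1$, on $[m,M_0]$ we have $Q\le t^*(m)\,t^*(M_0)P(M_0)=-X(m)$. Lemma 2 and then Theorem 1 apply. The root is unique because $t^*P$ increases. ∎

For $k=0,+1$ we have $t^*\le(L^2/r_h)\ln(1+2r_h/\delta)$. A black hole with $r_h\ge L$ covered by Theorem 3 therefore loses only a fraction $O\big(L^{2-d}\ln(1+2r_h/\delta)\big)$ of its mass. When this fraction is small, large black holes stay large unless they start at the borderline. The sizeable losses found in [2] reflect the choice $L=1$ in Planck units.

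## IV. Time Scales of Small Spherical Black Holes

We now specialize Eq. (8) to one massless scalar, with coefficients taken at leading order in $r_h/L$. Every ray returns after $\tau=\pi L$, and the propagating channels are those with $\ell\le\omega L$. We take $\Gamma=\Gamma_\ell(\omega r_h)$, $T=(d-3)/4\pi r_h$ and $M\propto r_h^{d-3}$. The $s$-wave flux scales as $T^2$, so the lower end is hot.

Below, $\simeq$ means that the ratio tends to one. The number of harmonics with $\ell\le j$ is $\simeq2j^{d-2}/(d-2)!$. For $j\gg1$ and $LT\gg1$, the thermal energy in those channels is

$$U_j(T)\simeq\frac{LT^2}{(d-2)!}\int_0^\infty\min(j,zLT)^{d-2}\,\frac{z\,dz}{e^z-1}.\tag{19}$$

In particular $U\simeq(d-1)\zeta(d)L^{d-1}T^d$. As in Case I, the black hole survives exactly when $M_0\ge\min G$. In four dimensions $G\simeq M+L^3/(122880\,M^4)$, which gives

$$M_{\rm crit}\simeq\left(2^{-21}\,3^{-1}\,5^4L^3\right)^{1/5}.\tag{20}$$

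This is the Hawking–Page value [5] for the existence of an equilibrium. Here it arises as the threshold of the dynamics.

Let the initial radius be $r_0=L^a$, with $a$ fixed and $L\to\infty$. Let $T_0$ be the initial temperature, and put $y=M/M_0$ and $p=2/(d-3)$, so that $T^2=T_0^2y^{-p}$.

The function $y^p(1-y)$ attains its maximum $c_d$ on $[0,1]$ at $y_*=2/(d-1)$. We define a critical angular momentum $\ell_*$ by

$$\frac{\pi^2LT_0^2}{6\,(d-2)!}\,\ell_*^{\,d-2}=c_dM_0.\tag{21}$$

**Theorem 4.**

*(i) If $0<a<\frac1{d-1}$, the black hole evaporates before any radiation returns.*

*(ii) If $\frac1{d-1}<a<\frac{d-1}{2d-3}$, it evaporates completely, with*

$$\ln t_{\rm ev}\simeq2\ell_*\ln\ell_*.\tag{22}$$

*At the time given by $\ln t=2u\,\ell_*\ln\ell_*$, with $0<u<1$ fixed, $M/M_0$ tends to the root $y(u)\in(y_*,1)$ of*

$$y^p(1-y)=c_d\,u^{d-2}.\tag{23}$$

*(iii) If $\frac{d-1}{2d-3}<a<1$, it equilibrates. At the time given by $\ln t=2u\,LT_0\ln(LT_0)$, with $u>0$ fixed,*

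$$\frac{M_0-M(t)}{M_0-M_\infty}\to\frac1{(d-1)!\,\zeta(d)}\int_0^\infty\min(z,u)^{d-2}\,\frac{z\,dz}{e^z-1}.\tag{24}$$

*Proof.* Without reflection, the $s$-wave alone removes the mass in a time $O(r_0^{d-1})$. In case (i) this is much less than $\pi L$.

For the other cases, put $J=\ell_*$ in (ii) and $J=LT_0$ in (iii), and let $\Lambda=2J\ln J$. Since $J$ grows as a positive power of $L$, every power of $L$ is $e^{o(\Lambda)}$.

*Filling estimates.* Consider times $t\le e^{u\Lambda}$ during which $r_h/r_0$ is bounded below by a constant, and let $T_1\ge T_0$ be comparable to $T_0$. We claim the following.

- **(A)** If $T\le T_1$ up to time $t$ and $v>u$, then $R(t)\le(1+o(1))\,U_{vJ}(T_1)$.
- **(B)** If $T\ge T_1$ from time $t_0$ onwards, $v<u$ and $\epsilon>0$, then $R(t)\ge(1-\epsilon)\,U_{vJ}(T_1)$ for $t\ge t_0+\Delta$. Here $\Delta=o(e^{u\Lambda})$ is independent of $t_0$.

For (A), we have $n\le\bar n_{T_1}$, so the channels with $\ell\le vJ$ hold at most $U_{vJ}(T_1)$. Fix a small $\epsilon'>0$. By Boltzmann suppression, the channels with $\ell>vJ$ and $\omega r_0>\ell^{\epsilon'}$ hold only $o(LT_1^2)$, which is negligible by Eq. (19).

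In all other channels, $\ell>vJ$ and $\ell/\omega r_h\ge\ell^{1-\epsilon'}$. If $\epsilon'$ is small enough, Lemma 1 gives $\Gamma\le e^{-v'\Lambda}$ there, for some $v'>u$. These channels have received at most $t\,e^{-v'\Lambda}U(T_1)/\tau$, which is also negligible.

For (B), keep only the channels with $\ell\le vJ$ and $\xi\le\omega r_0\le1/\xi$. For small $\xi$, they account for a fraction at least $1-\epsilon/2$ of Eq. (19). Choose $v<v'<u$. Lemma 1, together with positivity and continuity for bounded $\ell$, gives $\Gamma\ge\gamma:=e^{-v'\Lambda}$ in these channels. For $t\ge t_0$, Eq. (8) implies

$$\big(\bar n_{T_1}-n(t)\big)_+\le(1-\gamma)\,\big(\bar n_{T_1}-n(t-\tau)\big)_+.$$

After a time $\Delta=O(\tau/\gamma)$, we thus have $n\ge(1-\epsilon/2)\,\bar n_{T_1}$ over a whole round trip. This proves (B).

*Case (iii).* Here $U(T_0)=o(M_0)$, so Lemma 2 applies with $m=M_0-2U(T_0)$. The black hole equilibrates, $T\simeq T_0$ at all times, and $M_0-M_\infty\simeq U(T_0)$. Estimates (A) and (B), with $v\to u$, give Eq. (24).

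*The mass curve in case (ii).* Now $1\ll\ell_*\ll LT_0$. Eqs. (19) and (21) give, uniformly in $0<y\le1$,

$$U_{v\ell_*}(T)\simeq c_d\,v^{d-2}\,y^{-p}M_0.\tag{25}$$

Take $u<v<w<1$. As long as $M\ge y(w)M_0$ and $t\le e^{u\Lambda}$, estimate (A) gives

$$R\le(1+o(1))\,(v/w)^{d-2}\,\big(1-y(w)\big)M_0.$$

This is strictly less than $(1-y(w))M_0$, so $M$ cannot reach $y(w)M_0$ by time $e^{u\Lambda}$. Letting $w\to u$ gives the lower bound on $M$. Letting $u\to1$ then gives the lower bound in Eq. (22).

Next take $w<v<u$. Suppose $M\le yM_0$ on $[t_0,e^{u\Lambda}]$. For small $\epsilon$, estimate (B) gives

$$M\le\big(1-c_d\,w^{d-2}y^{-p}\big)M_0\qquad\text{on }[t_0+\Delta,e^{u\Lambda}].$$

The map $y\mapsto1-c_dw^{d-2}y^{-p}$ is increasing, and its iterates starting from $y=1$ decrease to $y(w)$. Any fixed number of iterations takes a time $o(e^{u\Lambda})$. Letting $w\to u$ completes the proof of Eq. (23).

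*The upper bound on the lifetime.* Fix $v'>v>1$. At each instant, consider the channels with $\ell\le v\ell_*$ and $\xi\le\omega r_h\le1/\xi$. They all propagate, and they have $\Gamma\ge\gamma=e^{-v'\Lambda}$, however small $r_h$ has become.

Put $F=\tau\int\omega n^{\rm in}d\nu$. Integrate the left inequality of Eq. (13) over the chosen channels and use Eq. (25). For small $\xi$ and $\lambda$, there is a constant $q>1$ such that

$$F\ge q\,c_d\,y^{-p}M_0-\frac{\tau T\sigma}{\lambda\gamma}.$$

Multiply this by $\chi=\min(1,KT_0/T)$, where $K=c_d^{-1/2}$, and note that $F\ge\chi F$. When $\chi=1$, we use $c_dy^{-p}\ge\max(1-y,c_d)$. When $\chi<1$, we use $\chi c_dy^{-p}\ge1$. In both cases

$$M+F\ge\big[1+(q-1)c_d\big]M_0-\frac{K\tau T_0}{\lambda\gamma}\,\sigma.$$

All radiation that has returned was counted in $R$ for a full time $\tau$. Hence $\int_0^tF\,dt'\le\int_0^tR\,dt'$, and so $\int_0^t(M+F)\,dt'\le M_0t$. Integrating the previous inequality gives

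$$t_{\rm ev}\le\frac{K\tau T_0\,\Sigma}{(q-1)\,c_d\,\lambda\,M_0}\;e^{v'\Lambda}.$$

By Eq. (12) with $T'=T_0$, the prefactor is at most a power of $L$. Since $v'>1$ is arbitrary, Eq. (22) follows. ∎

In four dimensions, regime (ii) lies between $M_0\sim L^{1/3}$ and $M_0\sim L^{3/5}$. The formulas become

$$\ell_*=\frac{32}{3}\sqrt{\frac{M_0^3}{L}},\qquad \ln t_{\rm ev}\simeq\frac{32}{3}\sqrt{\frac{M_0^3}{L}}\,\ln\frac{M_0^3}{L},\qquad 27y^2(1-y)=4\left(\frac{\ln t}{\ln t_{\rm ev}}\right)^2.$$

The mechanism is as follows. By time $t$, the black hole has filled only the partial waves with $2\ell\ln\ell\lesssim\ln t$, and it sits in equilibrium with those. Each newly filled partial wave takes a little more of its mass. When $\ell$ reaches $\ell_*$, one third of the mass is gone and this partial equilibrium ceases to exist. The remaining two thirds are lost in a negligible fraction of the logarithmic time.

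## V. Discussion

We have determined the end state of Hawking evaporation under a reflective boundary condition for all three horizon topologies. The toroidal and hyperbolic cases always end in equilibrium. In the spherical case, the expectation of [2] that large black holes stay large holds under the explicit conditions of Sec. III. Small black holes need not evaporate, however: those above $M_{\rm crit}$ equilibrate despite their negative specific heat.

Resolving the channels changes the answer qualitatively. For small black holes in four dimensions, $P\propto M^{-2}$ and $t^*=\pi L$, so the single-delay equation (3) puts the survival threshold at $M_0\sim L^{1/3}$. With all partial waves included, the threshold moves to $M_0\sim L^{3/5}$. Black holes in between do evaporate, but the familiar lifetime $M_0^3$ is replaced by an exponentially long one.

These are theorems about models, and we have not derived the models from the semiclassical Einstein equations. Emission is quasi-static, only mean occupation numbers are followed, and the evolution is continued formally through the Planck regime. Eq. (17) is an energy-conserving replacement for the varying-delay equation of [2], and we make no claim about the latter. Transitions to other geometries, such as the AdS soliton, are not included.

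Finally, the fields are free and the black hole is held at the center. Scattering among the quanta and the recoil of the black hole [17] would mix angular momenta, and could shorten the times in Theorem 4 considerably. The threshold $M_{\rm crit}$ does not depend on the greybody factors, so we expect it to be more robust. It would be interesting to find how much mixing is needed to remove the exponentially slow stage.
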